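\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\as}{{\rm as}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\pF}{{\mathcal F}}
\newcommand{\IC}{{\mathcal{IC}}}

\begin{document}

\title{A Short Proof of Grinberg's Theorem\\ on the Asymptotic Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a finite dimensional complex vector space $V$, and a closed subvariety
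$X \subset V$ which is smooth and connected. As $t \in \C^*$ tends to zero,
the dilates $tX$ degenerate to a cone $\as(X)$, the {\em asymptotic cone}.
The nearby cycles of this degeneration form a $\C^*$-conic perverse sheaf
$P = P_X$ (see Section 2.2).

Choose a Hermitian metric on $V$. Following Grinberg [Gr1], call $X$
{\em transverse to infinity} if the angle between a point of $X$ and the
tangent space at that point satisfies
\begin{equation}\label{tti}
\|x\| \cdot \angle(x, T_xX) < k \qquad (x \in X)
\end{equation}
for some constant $k>0$. We give a new proof of the following result.

\begin{thm}[{[Gr1, Theorem 1.1]}]\label{main}
Suppose that $X$ is transverse to infinity. Let $Y \subset V^*$ be the
irreducible cone obtained as the closure of the image of the conormal bundle
$T^*_XV \subset V \times V^*$. Then there are a dense Zariski open subset
$Y^\circ \subset Y$ and a local system $\cL$ on $Y^\circ$, such that the
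Fourier transform of $P$ is the intersection homology sheaf
$$\pF P \cong \IC(Y^\circ, \cL).$$
\end{thm}

The proof in [Gr1] estimates the stalks of $\pF P$ one covector at a time. For
each covector it builds a partial compactification of $X$, checks Whitney
conditions at infinity, carries out two ``moving the wall'' arguments, and
bounds the dimension of a stratified critical locus. The later treatments that
we know, such as [Gr2], [GVX] and [VX], quote this theorem or adapt its proof.

Our argument needs none of these steps. The reason $\pF P$ is an intersection
homology sheaf is that it is {\em locally isomorphic to a simple perverse
sheaf}, after adding one variable. Put a rank one local system with generic
monodromy around $t=0$ on the total space of the family $\{tX\}$. Its
extension by zero is a simple perverse sheaf on $\C \times V$, so its Fourier
transform $N$ is a simple perverse sheaf on $\C \times V^*$. By (\ref{tti}),
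the hyperplane at infinity, which is the point $(1,0) \in \C \times V^*$, lies
off the dual variety $X^\vee$. This forces $N$ to be a pull-back from $V^*$
near $(1,0)$, and the sheaf being pulled back is $\pF P$. The conditions
defining intersection homology are local, so they pass from $N$ to $\pF P$.
Simplicity is not local, and indeed $\cL$ need not be semisimple.

\begin{ex}{\em
Let $V = \C^2$, and write $(\tau, l_1, l_2)$ for a point of $\C \times V^*$.
The hyperbola $x_1x_2 = 1$ satisfies (\ref{tti}), and its dual
$\{\tau^2 = 4 l_1 l_2\}$ misses the point $(1,0,0)$. The parabola
$x_2 = x_1^2$ violates (\ref{tti}), and its dual $\{l_1^2 = 4\tau l_2\}$
contains that point.}
\end{ex}

The ingredients have a history. The study of projective duality through the
Fourier transform on the affine cone is due to Brylinski [Br]; Beilinson
[Be2], following a remark of Drinfeld, applies it to simple perverse sheaves.
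The device of adding a variable to make a sheaf conic is used by D'Agnolo
[D]. That a generic twist makes the extensions $j_!$ and $j_*$ agree is
classical (compare [Be1]). Twisted transforms which preserve simple objects
are familiar from Katz's middle convolution [Ka] and from [DE], and Wen [W]
has recently applied one, built from twisted sheaves on the cone, to the
decomposition theorem. Our Proposition \ref{key} takes the place of
[Gr1, Proposition 3.3]. It is akin to the exchange, under the Fourier
transform, of the specializations at zero and at infinity (see [DK]). What we
contribute is the use of the simple sheaf $N$ to control $\pF P$. The proof
quotes only the textbook facts listed in Section 2.1.

Section 2 sets up the notation. In Section 3 we prove Theorem \ref{main},
apart from one proposition, which is established in Section 4. Section 5
observes that the argument also allows coefficients in any local system on
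$X$.

\section{Notations}

\subsection{Sheaves and Standard Facts}

A {\em sheaf} is an object of the bounded derived category of sheaves of
complex vector spaces in the classical topology, and all functors are derived.
Perverse sheaves are algebraically constructible and normalized as in [BBD].
We write $\DD$ for Verdier duality and $\cH^m$ for the cohomology sheaves.
Supports are closed, dimensions are complex, and $\dim \emptyset = -\infty$.

Let $W$ be a complex vector space. A sheaf on $W$ is $\R_+$-conic
(respectively $\C^*$-conic) if its cohomology sheaves are locally constant on
the orbits of that group. Let $D_{\R_+}(W)$ be the category of $\R_+$-conic
sheaves, and $\cP_{\C^*}(W)$ that of $\C^*$-conic perverse sheaves. The latter
is closed under perverse subquotients. We set $\pF A = A^\wedge[\dim W]$,
where $A^\wedge$ is the Fourier--Sato transform of [KS, \S 3.7].

We regard the microsupport $\MS(A)$ of [KS, \S 5.1] as a subset of
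$W \times W^*$, identifying a complex covector with its real part. It depends
on $A$ locally, and its image in $W$ is $\supp A$. For a non-zero local system
on a closed submanifold, it is the conormal bundle.

In the following list, $t$ is a non-zero linear form on $W$, the map
$i : \{t=0\} \to W$ is the inclusion, and $p$ is the transpose of $i$.

\begin{itemize}
\item[(F1)] The functor $\pF : D_{\R_+}(W) \to D_{\R_+}(W^*)$ is an
equivalence, and restricts to an equivalence
$\cP_{\C^*}(W) \to \cP_{\C^*}(W^*)$ ([KS, Theorem 3.7.9 and Proposition
10.3.18]; see also [Br]).

\item[(F2)] On $\R_+$-conic sheaves, $\pF\, i_* \cong p^* \pF\,[1]$ and
$\pF\, i^* \cong p_!\, \pF\,[1]$ ([KS, Proposition 3.7.14]).

\item[(F3)] For $A \in D_{\R_+}(W)$, we have $(w,\xi) \in \MS(A)$ if and only
if $(\xi,-w) \in \MS(\pF A)$ ([KS, Theorem 5.5.5]).

\item[(F4)] Let $q$ be a submersion, and $A$ a sheaf on its source. If every
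covector in $\MS(A)$ vanishes on the fibers of $q$, then the $\cH^m(A)$ are
locally constant on these fibers. If moreover $q$ is topologically a product
with fiber $\R^2$, then $q^*q_*A \cong A$ ([KS, Propositions 5.4.5 and
2.7.8]).

\item[(F5)] Let $g$ and $h$ be the inclusions of $\{t \neq 0\}$ and
$\{\re t<0\}$ in $W$. For an algebraically constructible $A$, let $\psi_t A$
be the (unshifted) nearby cycles, with monodromy $T$. Then
$\psi_t A \cong i^*h_*h^*A$, and there is a distinguished triangle
$$i^*g_*g^*A \longrightarrow \psi_t A \xrightarrow{\;T-1\;} \psi_t A
\xrightarrow{\;+1\;}$$
([KS, \S 8.6 and Exercise VIII.13]; the isomorphism expresses the triviality
of the Milnor fibration over a half-disc).

\item[(F6)] A perverse sheaf $A$ with irreducible support $Z$ is the
intersection homology extension of a local system on a dense Zariski open
subset of $Z$ if and only if both $B = A$ and $B = \DD A$ satisfy
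$$\dim \supp \cH^{-m}(B) < m \quad \mbox{for all } m < \dim Z.$$
The simple perverse sheaves are the extensions of irreducible local systems on
smooth connected subvarieties ([GM, Theorem 4.1], [BBD, \S 2.1 and
Th\'eor\`eme 4.3.1]).
\end{itemize}

\subsection{The Cone over $X$ and its Dual}

From now on, $X$ is as in Theorem \ref{main}, and $n = \dim X$. Put
$E = \C \times V$, with points $(t,v)$, and $E^* = \C \times V^*$, with points
$(\tau,l)$. The pairing is $t\tau + l(v)$. Thus $i(v) = (0,v)$ and
$p(\tau,l) = l$. Let
$$\tilde X^\circ = \{\, (t, tx) \mid t \in \C^*, \ x \in X \,\}
\cong \C^* \times X,$$
and let $j : \tilde X^\circ \to E$ be the inclusion. The closure of
$\tilde X^\circ$ meets $\{t=0\}$ in $\as(X)$, and by definition
$$P = \psi_t \, (j_! \, \C_{\tilde X^\circ}) [n] \in \cP_{\C^*}(V).$$
We have $P \neq 0$, since the origin is in the closure of $\tilde X^\circ$, so
that the Milnor fiber there is non-empty.

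The tangent space to $\tilde X^\circ$ at $(t,tx)$ is spanned by $(1,x)$ and
$\{0\} \times T_xX$. The conormal vectors at this point are therefore the
pairs $(-l(x), l)$ with $(x,l) \in T^*_XV$. Define
$$X^\vee = \overline{\{\, (-l(x), l) \mid (x,l) \in T^*_XV \,\}}
\subset E^*.$$
This is the affine cone over the projective dual of $X$. The classical and
Zariski closures agree here, and $p(X^\vee)$ is a dense subset of $Y$.
Finally, with $k$ as in (\ref{tti}), put
$$\Omega = \{\, (\tau,l) \in E^* \mid \re \tau > k \|l\| \,\}.$$
This is an open $\R_+$-invariant neighborhood of $(1,0)$, which meets every
fiber of $p$ in a half-plane.

\section{Main Steps of the Proof of Theorem \ref{main}}

\subsection{A Simple Perverse Sheaf}

For $\alpha \in \C^*$, let $\cK_\alpha$ be the local system on
$\tilde X^\circ$ obtained by pulling back, along $t$, the rank one local
system on $\C^*$ with monodromy $\alpha$.

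\begin{lemma}\label{simple}
For all but finitely many $\alpha$, the sheaf $M = j_! \, \cK_\alpha[n+1]$ is
a simple perverse sheaf.
\end{lemma}
\begin{pf}
The twist by $\cK_\alpha$ leaves the nearby cycles $P$ unchanged, and
multiplies their monodromy $T$ by $\alpha$. The algebra ${\rm End}(P)$ is
finite dimensional, so $\alpha T - 1$ is invertible for all but finitely many
$\alpha$. For these $\alpha$, the triangle in (F5) gives
$i^*j_*\cK_\alpha = 0$. Since $\tilde X^\circ$ is closed in $\{t \neq 0\}$, it
follows that $j_!\,\cK_\alpha \to j_*\cK_\alpha$ is an isomorphism. Hence
$M = \IC(\tilde X^\circ, \cK_\alpha)$. This is simple, because
$\tilde X^\circ$ is smooth and connected, and $\cK_\alpha$ has rank one.
\end{pf}

Fix such an $\alpha$. The sheaf $M$ is $\C^*$-conic, and we set
$$N = \pF M, \qquad Z = \supp N.$$
By (F1), $N$ is a simple perverse sheaf on $E^*$. So $Z$ is irreducible, and
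$N$ satisfies the inequalities of (F6).

\begin{lemma}\label{dual}
{\rm (i)} $X^\vee \cap \Omega = \emptyset$.

{\rm (ii)} $X^\vee \subset Z$.

{\rm (iii)} Over $E^* \setminus X^\vee$, every covector in $\MS(N)$ vanishes
on the fibers of $p$.
\end{lemma}
\begin{pf}
If $l$ vanishes on $T_xX$, then by (\ref{tti}),
$$|l(x)| \leq \|l\| \cdot {\rm dist}(x, T_xX)
= \|l\| \cdot \|x\| \sin \angle(x,T_xX) \leq k\|l\|.$$
This proves (i). By (F3), the set $\MS(N)$ consists of the pairs $(\xi,-e)$
with $(e,\xi) \in \MS(M)$. Over $\{t \neq 0\}$, the set $\MS(M)$ is the
conormal bundle to $\tilde X^\circ$. So the $\xi$ which occur with
$t(e) \neq 0$ form a dense subset of $X^\vee$. This gives (ii). It also shows
that $t(e) = 0$ whenever $\xi \notin X^\vee$, which is (iii).
\end{pf}

Part (i) is our only use of transversality to infinity. The link between $N$
and $P$ is the following.

\begin{prop}\label{key}
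There is an isomorphism
$N|_\Omega \cong (p^* \pF P\,[1])|_\Omega$.
\end{prop}

The proof is in Section 4. We first deduce the theorem.

\subsection{The Support}

\begin{lemma}\label{support}
We have $Z = \C \times Y$ and $\supp \pF P = Y$.
\end{lemma}
\begin{pf}
Let $l \notin Y$. The line $p^{-1}(l) \cong \C$ misses $X^\vee$, so the
cohomology sheaves of $N$ are constant on it, by Lemma \ref{dual}(iii) and
(F4). Therefore $\cH^m(N)_{(\tau,l)} \cong \cH^{m+2}(p_!N)_l$ for all $m$ and
$\tau$. But $i^*M = 0$, so $p_!N = 0$ by (F2). Together with Lemma
\ref{dual}(ii), this shows that
$$X^\vee \subset Z \subset \C \times Y.$$
Since $P \neq 0$, Proposition \ref{key} implies that $Z$ meets $\Omega$,
whereas $X^\vee$ does not. As $Z$ is irreducible, we get
$\dim Z > \dim X^\vee \geq \dim Y$. As $\C \times Y$ is irreducible, it must
equal $Z$. The second claim now follows from Proposition \ref{key}, because
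$p(\Omega) = V^*$.
\end{pf}

\subsection{End of the Proof}

We check the inequalities of (F6) for the perverse sheaf $\pF P$, whose
support is $Y$. Let $(B,B')$ be either $(\pF P, N)$ or $(\DD \pF P, \DD N)$.
The functor $p^*[1]$ commutes with $\DD$, so in both cases Proposition
\ref{key} gives $B'|_\Omega \cong (p^*B[1])|_\Omega$. Hence
$$\Omega \cap \bigl(\C \times \supp \cH^{-m}(B)\bigr)
= \Omega \cap \supp \cH^{-m-1}(B').$$
Let $m < \dim Y$, so that $m+1 < \dim Z$. Since $\Omega$ is open and meets
every fiber of $p$, and since $N$ satisfies (F6), we obtain
$$1 + \dim \supp \cH^{-m}(B) \; \leq \; \dim \supp \cH^{-m-1}(B')
\; < \; m+1.$$
These are the required inequalities, and Theorem \ref{main} follows.

\section{Proof of Proposition \ref{key}}

We descend $N|_\Omega$ to a sheaf $G$ on $V^*$, and then identify $G$ by
taking vanishing cycles.

\medskip

{\bf Step 1.} The map $(\tau,l) \mapsto (\tau - k\|l\|, l)$ is a homeomorphism
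over $V^*$ from $\Omega$ to $\{\re \tau > 0\} \times V^*$. By parts (i) and
(iii) of Lemma \ref{dual}, and by (F4), there is a sheaf $G$ on $V^*$ with
$$N|_\Omega \cong (p^*G[1])|_\Omega.$$
The sheaf $G$ is $\R_+$-conic, because $N$ is, and each open ray in $V^*$ is
the homeomorphic image of a ray in $\Omega$. By (F1), we may write
$G = \pF Q$ with $Q \in D_{\R_+}(V)$. By (F2), the isomorphism above becomes
\begin{equation}\label{agree}
(\pF M)|_\Omega \cong (\pF\, i_*Q)|_\Omega.
\end{equation}
It remains to prove that $Q \cong P$.

\medskip

{\bf Step 2.} For $A \in D_{\R_+}(E)$, put
$$\Phi(A) = i^* R\Gamma_{\{\re t \geq 0\}} (A).$$
We claim that, up to isomorphism, $\Phi(A)$ depends only on
$(\pF A)|_\Omega$.

Suppose first that $(\pF A)|_\Omega = 0$. Then $(1,0) \notin \supp \pF A$. By
(F3), the covector $dt = (1,0)$ does not belong to $\MS(A)$ at any point of
$E$. By the definition of the microsupport, all stalks of $\Phi(A)$ vanish.

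In general, let $u : \Omega \to E^*$ be the inclusion. The cone of the
adjunction map $u_!u^*\pF A \to \pF A$ is $\R_+$-conic and vanishes on
$\Omega$. By the case just treated, it is killed by $\Phi \circ \pF^{-1}$.
Hence
$$\Phi(A) \cong \Phi(\pF^{-1} u_!u^*\pF A),$$
which proves the claim. In particular, (\ref{agree}) gives
$\Phi(M) \cong \Phi(i_*Q)$.

\medskip

{\bf Step 3.} The sheaf $i_*Q$ is supported in $\{\re t \geq 0\}$, so
$\Phi(i_*Q) \cong Q$. For $M$, use the distinguished triangle
$$\Phi(M) \longrightarrow i^*M \longrightarrow i^*h_*h^*M
\xrightarrow{\;+1\;},$$
where $h$ is the inclusion of $\{\re t<0\}$. The middle term is zero. The
third term is $P[1]$ by (F5), since $\cK_\alpha$ is trivial over
$\{\re t<0\}$. Thus $P \cong \Phi(M) \cong Q$. This proves Proposition
\ref{key}, so the proof of Theorem \ref{main} is complete. \hfill$\Box$

\section{Local Coefficients}

Applications to character sheaves require non-constant coefficients.
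Extensions of Theorem \ref{main} of this kind, for orbits of reductive groups,
appear in [GVX] and [VX], and a further one for graded Lie algebras is
announced in the introduction to [GVX]. In our approach, local coefficients
require very little extra work. For a local system $\cE$ of finite rank on
$X$, let $\tilde \cE$ be its pull-back to
$\tilde X^\circ \cong \C^* \times X$, and put
$P_\cE = \psi_t(j_!\,\tilde\cE)[n]$.

\begin{prop}
Theorem \ref{main} holds with $P_\cE$ in place of $P$.
\end{prop}
\begin{pf}
The functor $\cE \mapsto \pF P_\cE$ is exact, and the inequalities of (F6) are
preserved by extensions. So we may assume that $\cE$ is irreducible. At each
point, the stalk Euler characteristic of $P_\cE$ is that of $P$ multiplied by
the rank of $\cE$. It is therefore non-zero at a generic point of $\supp P$,
and $P_\cE \neq 0$. The local system $\cK_\alpha \otimes \tilde\cE$ is
irreducible, and Sections 3 and 4 apply to
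$M = j_!(\cK_\alpha \otimes \tilde\cE)[n+1]$ without further change.
\end{pf}

\end{document}
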